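\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Poly}{\mathrm{Poly}_d(\C^2)}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\re}{\operatorname{Re}}

\title{Newhouse laminations in $\C^2$ by renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Martens, Palmisano and Tao that holomorphic unfoldings of a strong homoclinic tangency contain codimension two laminations along whose leaves infinitely many sinks persist. The proof consists of three rescaling limits. The only result from dynamics that it quotes is the stable manifold theorem.
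\end{abstract}

\section{Introduction}

A sink survives small perturbations of a map, but how small they must be depends on the sink. When there are infinitely many sinks, as in the examples of Newhouse \cite{N}, it is therefore not clear that the map can be deformed at all while keeping them. Benedicks, Martens and Palmisano \cite{BMP} found such deformations, organized in laminations of codimension two, in real unfoldings of homoclinic tangencies. Martens, Palmisano and Tao \cite{MPT} extended these laminations to polynomial maps of $\C^2$. We prove the three theorems of \cite{MPT} without using any result of either paper.

Consider a holomorphic family of maps with parameters in $\C^2\times\C^T$, and a polydisc $D\subset\C^T$. A \emph{Newhouse lamination over $D$} is the image of a topological embedding
\[
\N^\N\times D\ni(e,\tau)\longmapsto (g_e(\tau),\tau)
\]
into the parameter space, such that each $g_e$ is holomorphic and the graph of each $g_e$ carries infinitely many distinct sinks which move holomorphically over all of $D$. Thus the lamination has codimension two and is homeomorphic to the product of the Baire space with $\D^T$. Let $\Poly$ denote the space of polynomial maps of $\C^2$ of degree at most $d$.

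\paragraph{Theorem A.} For every $d\ge2$ there is a Newhouse lamination in $\Poly$. Its leaves are polydiscs of dimension $\dim\Poly-2$.

\paragraph{Theorem B.} Let $F:\C\times\C\times\D^T\to\Poly$, $T\ge1$, be holomorphic, with
\[
F_{a,b,0}(x,y)=(a-x^2-by,\;x).
\]
Then the parameter space of $F$ contains a Newhouse lamination.

\medskip
The general statement concerns unfoldings, see Definition \ref{def:unfolding}. That definition includes every holomorphic family which unfolds a real polynomial map with a strong homoclinic tangency in the sense of \cite{MPT}.

\paragraph{Theorem C.} Let $F:\D\times\D\times\D^T\to\Poly$, $T\ge 1$, be an unfolding. Then, for some $r>0$, its parameter space contains a Newhouse lamination over $r\D^T$.

\medskip
The radius $r$ is common to all leaves and becomes $1$ after rescaling $\tau$. The statement in \cite{MPT}, which has $r=1$, must be read with this normalization. Indeed, its hypotheses concern only $\tau=0$, so they also hold for $(1-2\tau_1)F_{t,a,0}$, which is the zero map when $\tau_1=1/2$. Our hypotheses are weaker than those of \cite{MPT}: we need no real structure, no non-resonance condition and no transversal homoclinic point. On the other hand, our leaves need not contain real parameters, so we do not reprove the real theorems of \cite{BMP}.

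Holomorphic maps with infinitely many sinks were constructed earlier by Buzzard \cite{Bu}, Gavosto \cite{Ga} and Biebler \cite{Bi}. In finite or $C^\infty$ smoothness, infinitely many sinks can coexist on open sets of parameters \cite{Be,MT}. Those results perturb the family, whereas here it is prescribed. The proof in \cite{MPT} rests on smooth linearization and on the analysis in \cite{BMP} of the exponentially small angle between curves of sinks and curves of secondary tangencies. A recent account of these secondary tangencies is in \cite{MP}.

Our proof is an induction on holomorphic graphs over a fixed polydisc. Along each graph a saddle, with eigenvalues $\lambda$ and $\mu$, has a tangency and a constant ratio $\log\lambda/\log\mu$. One step has three parts.
\begin{enumerate}
\item A small change of the ratio creates a second tangency.
\item The rescaled return map through both tangencies converges to $(w^2+c_1)^2+c_2$, with $c_1$ and $c_2$ free.
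\item For an explicit $(c_1,c_2)$ this polynomial has a sink and sends a critical point to a repelling fixed point. This yields a new sink, and a new saddle with a tangency.
\end{enumerate}
Each part is a uniform limit of holomorphic maps, so the Cauchy estimates give all the transversality we need.

Much of this is borrowed. The induction on sinks and tangencies is Newhouse's, and its use inside a given family, with nested tubes, is from \cite{BMP,MPT}. Part 1 is the mechanism of Gavrilov and Shilnikov \cite{GS}, as developed by Gonchenko, Turaev and Shilnikov \cite{GTS}. Part 2 is the rescaling of \cite{TY,PT}; for a pair of real tangencies see Gonchenko, Li and Turaev \cite{GLT}. Dujardin \cite{Du} used the ratio of the logarithms of the eigenvalues to produce bifurcations of complex H\'enon maps, and observed that it varies along tangency curves issuing from Jacobian zero.

The idea that we have not found elsewhere is to \emph{change the saddle at every step}. If the saddle is kept, later graphs follow the level sets of its ratio more and more closely (compare \cite{Pa}). A sink already created lives in an exponentially thin tube, which has no reason to contain such a level set over the whole polydisc. The new saddle belongs to the same renormalization as the sink, and a level set of its ratio does stay in that tube.

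\section{Preliminaries}

Let $F_\omega$ be a holomorphic family with parameter $\omega=(\zeta,\tau)$, where $\zeta\in\C^\ell$. We have $\ell=2$, except in the proof of Proposition \ref{prop:start}, where $\ell=1$ also occurs.

Let $\Delta$ be a closed polydisc in the $\tau$-space, possibly a point. A \emph{leaf} is the graph $\Gamma$ over $\Delta$ of a map $\zeta=g(\tau)$ which is holomorphic near $\Delta$. We write $\Gamma(\tau)=(g(\tau),\tau)$. Objects attached to $\Gamma$ are holomorphic on a neighborhood of $\Gamma$. We shrink this neighborhood freely, but we never shrink $\Delta$. The neighborhood can be taken biholomorphic to a polydisc, so zero-free functions have logarithms and roots, and line bundles are trivial.

Functions $v_1,\dots,v_\ell$ are \emph{independent} along $\Gamma$ if $\partial v/\partial\zeta$ is invertible there. If they also vanish on $\Gamma$, then $(v,\tau)$ are coordinates near $\Gamma$. All limits of holomorphic maps below are locally uniform in the variables and the parameters, so they may be differentiated.

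\begin{lemma}\label{lem:ift}
Let $g$ be holomorphic near a compact set $K$, and let $\Phi_n\to\Phi$ be holomorphic maps near the graph of $g$ over $K$. Suppose that $\Phi(g(\tau),\tau)\equiv0$ and that $\partial_\zeta\Phi$ is invertible along the graph. Then, for large $n$, the equation $\Phi_n(\zeta,\tau)=0$ has a holomorphic solution $\zeta=g_n(\tau)$ on a fixed neighborhood of $K$. Moreover $g_n\to g$, and $\partial_\zeta\Phi_n$ is invertible along the graph of $g_n$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto\zeta-[\partial_\zeta\Phi(g(\tau),\tau)]^{-1}\Phi_n(\zeta,\tau)$ is a uniform contraction on a ball of small fixed radius around $g(\tau)$, and it moves the center by $o(1)$.
\end{proof}

We use the stable manifold theorem in the following form, see for instance \cite{Ru}.

\begin{theorem}\label{thm:smt}
Let $R$ be holomorphic near a fixed point at which $DR=\operatorname{diag}(\lambda,\mu)$, with $0\le|\lambda|<1<|\mu|$. There is a bidisc around this point in which every holomorphic map close to $R$ has a unique fixed point. Its local stable and unstable manifolds are holomorphic graphs over the first and the second factor respectively. They depend continuously on the map, and holomorphically on holomorphic parameters.
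\end{theorem}

The case $\lambda=0$ is covered by Perron's usual proof, which obtains the half-orbits staying in the bidisc as fixed points of a uniform contraction and never inverts the map.

By a \emph{saddle} we mean a holomorphically moving fixed point $p$ of an iterate $f=F_\omega^k$, with eigenvalues $0<|\lambda|<1<|\mu|$. Its local manifolds are always taken in a neighborhood on which $f$ is injective. We denote by $L$ and $M$ holomorphic functions of $\omega$ with
\[
\re L=\log|\lambda|,\qquad \re M=\log|\mu|.
\]
They are unique up to imaginary constants. The next lemma is classical, compare \cite{GTS}.

\begin{lemma}\label{lem:chart}
Let $p$ be a saddle defined near a leaf. There is a chart $(x,y)$ at $p$, holomorphic in $\omega$, in which $W^s_\loc=\{y=0\}$, $W^u_\loc=\{x=0\}$ and
\begin{equation}\label{eq:pass}
f^n(x,\mu^{-n}y)=\bigl(\lambda^nX_n(x,y),\,Y_n(x,y)\bigr),\qquad (X_n,Y_n)\to(x,y)\ \text{ on }\D^2.
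\end{equation}
For large $n$ and $y\ne0$, the $n+1$ points of this orbit segment are distinct and lie in the chart.
\end{lemma}

\begin{proof}
After straightening the local manifolds, $f=(\lambda xe^{A},\mu ye^{A'})$, where $A$ and $A'$ vanish at the origin. The series
\[
\psi(x,y)=\sum_{j\ge0}A(f^j(x,0))-\sum_{j\ge1}A(f^{-j}(0,y))
\]
converge geometrically, and $A+\psi\circ f-\psi$ vanishes on both axes. Replace $x$ by $xe^{\psi}$, and treat $y$ in the same way using $A'$. After a rescaling,
\[
f(x,y)=\bigl(\lambda xe^{O(xy)},\,\mu ye^{O(xy)}\bigr)\quad\text{on }3\D^2 .
\]
Choose $\varrho<1$ with $|\lambda|,|\mu|^{-1}\le\varrho$ near the leaf, and let $(x_j,y_j)=f^j(x,\mu^{-n}y)$. As long as $|x_j|\le2|\lambda|^j$ and $|y_j|\le2|\mu|^{j-n}$, we have $|x_jy_j|\le4\varrho^n$. By induction on $j\le n$, for large $n$,
\[
x_j=\lambda^jx\,e^{O(j\varrho^n)},\qquad y_j=\mu^{j-n}y\,e^{O(j\varrho^n)} .
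\]
This gives \eqref{eq:pass}. If $y\neq0$, then $|y_j|$ is strictly increasing.
\end{proof}

\begin{definition}\label{def:tangency}
Let $\gamma(u)$ parametrize $W^u_\loc$, and let $h$ be a submersion with zero set $W^s_\loc$. The saddle has a \emph{tangency} along $\Gamma$ if there are an iterate $G=f^N$ and a holomorphically moving point $q=\gamma(u_*)$ such that, for $\omega\in\Gamma$,
\begin{itemize}
\item[-] $q\ne p$, $G(q)\in W^s_\loc\setminus\{p\}$, and $DG(q)$ is invertible,
\item[-] $\phi(u,\omega)=h(G(\gamma(u)))$ has a zero of order exactly two at $u=u_*$.
\end{itemize}
For $\omega$ near $\Gamma$ we continue $u_*$ as a critical point of $\phi$. The critical value $v(\omega)$ is the \emph{splitting function}.
\end{definition}

The tangency persists on $\{v=0\}$, and $dv=\partial_\omega\phi$ at $u_*$. We may change $\gamma$ or $h$, move $q$ backward or $G(q)$ forward, or compare the two manifolds at an intermediate point of the orbit. Each of these operations reparametrizes $u$ and multiplies $\phi$ by a zero-free function. Since $\phi=\partial_u\phi=0$ at a tangency, the set $\{v=0\}$ is unchanged, and along it $dv$ is only multiplied by a nonzero factor.

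We may therefore work in the chart of Lemma \ref{lem:chart}, with $q=(0,y_*)$ and
\begin{equation}\label{eq:fold}
G(x,y_*+u)=\Bigl(x_*+O(|x|+|u|),\ \ v+Qu^2+Bx+O(|x|^2+|xu|+|u|^3)\Bigr).
\end{equation}
Here $x_*,y_*,Q,B$ are zero-free functions of $\omega$, and $|x_*|,|y_*|<1/2$. The coefficient $B$ is nonzero because $DG(q)$ is invertible.

\begin{definition}\label{def:unfolding}
A family $F_{t,a,\tau}$ is an \emph{unfolding} if $F_{0,0,0}$ has a saddle with $|\lambda||\mu|^3<1$ and a tangency, and $dv$ and $d\mu$ are linearly independent on the $(t,a)$-plane at the origin.
\end{definition}

The unfoldings of \cite{MPT} have these properties. Their conditions $(f1)$, $(f2)$ and $(f4)$, for a local diffeomorphism, give the saddle and the tangency. Their conditions $(F4)$, $(P2)$ and $(F2)$ give $\partial_tv=0$, $dv\ne0$ and $\partial_t\mu\neq0$. They compute the splitting function in a real $C^4$ chart, which makes no difference, by the chain rule argument above.

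Finally, we describe the one-dimensional model
\[
P_c(w)=(w^2+c_1)^2+c_2 .
\]
For real $\beta_0$ with $\beta_0^3>4$, put $c^0=(-\beta_0^2/2,\ \beta_0-\beta_0^4/4)$. Then
\[
P_{c^0}(w)=\beta_0+w^2(w^2-\beta_0^2).
\]
The fixed point $\beta_0$ is repelling, with multiplier $2\beta_0^3$. Let $\beta(c)$ be its continuation, and set
\[
V(c)=P_c(0)-\beta(c),\qquad \Lambda(c)=\log P_c'(\beta(c)).
\]
Thus $V(c^0)=0$, and we take $\Lambda(c^0)$ real. We need two values of $c^0$: the value $c^\sharp$ given by $\beta_0^3=4+2\sqrt2$, and the value $c^\flat=(-2,-2)$ given by $\beta_0=2$.

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item[(a)] There are $u_0\ne\beta_0$ arbitrarily close to $\beta_0$, and $N\geq1$, such that for $c$ near $c^0$ the function $P_c^N-\beta(c)$ has a non-degenerate critical point near $u_0$, with critical value $V(c)$.
\item[(b)] The differentials $dV$ and $d\Lambda$ are independent at $c^\sharp$, and $P_{c^\sharp}$ has an attracting fixed point.
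\item[(c)] The derivative of $V$ along the diagonal $c_1=c_2$ is nonzero at $c^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $[\beta_0/\sqrt2,\beta_0]$ the map $P=P_{c^0}$ is increasing and convex, and
\[
P(\beta_0/\sqrt2)=\beta_0(1-\beta_0^3/4)<0 .
\]
So $0$ has a backward orbit in the interior of this interval which increases to $\beta_0$. Take $u_0$ on this orbit, with $P^{N-1}(u_0)=0$. Then $(P^{N-1})'(u_0)\ne0$, and $0$ is a non-degenerate critical point of $P_c$.

(b) Put $\alpha=\beta^2+c_1$. Then $c=(\alpha-\beta^2,\ \beta-\alpha^2)$ and $e^\Lambda=4\alpha\beta$. The Jacobian of $(\alpha,\beta)\mapsto c$ is $1-4\alpha\beta\neq0$, so $(\alpha,\beta)$ are local coordinates. In them
\[
V=\beta^2(\beta^2-2\alpha).
\]
Hence $dV\neq0$, and on $\{V=0\}$ the function $e^\Lambda=2\beta^3$ has nonzero derivative. For $c=c^\sharp$, the critical point $-\beta_0/\sqrt2$ is fixed.

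(c) Near $c^\flat$ the diagonal is $\alpha=\beta$, and there $V=\beta^3(\beta-2)$.
\end{proof}

\section{Proof of the Main Results}

The induction runs over the following leaves. The absolute constant $\delta>0$ is fixed in the proof of Proposition \ref{prop:step}.

\begin{definition}\label{def:good}
A leaf $\Gamma$ is \emph{good} if there is a saddle with a tangency along $\Gamma$ such that, for some choice of $L,M$ and some real constants $\theta>3$ and $\kappa>0$,
\begin{itemize}
\item[$(G1)$] $v$ and $L+\theta M$ vanish on $\Gamma$ and are independent along $\Gamma$,
\item[$(G2)$] $|M/\kappa-1|<\delta$ on $\Gamma$.
\end{itemize}
\end{definition}

On a good leaf $|\lambda||\mu|^\theta=1$, and hence $|\lambda||\mu|^3<1$.

\begin{proposition}\label{prop:step}
Let $\Gamma$ be a good leaf over $\Delta$ and let $k\in\N$. Arbitrarily close to $\Gamma$ there are two disjoint good leaves over the same $\Delta$, each with a neighborhood on which a sink of least period greater than $k$ moves holomorphically.
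\end{proposition}

The proof uses three lemmas, one for each of the parts listed in the introduction.

\begin{lemma}\label{lem:second}
Arbitrarily close to a good leaf $\Gamma$ there is a leaf $\Gamma'$ over $\Delta$ along which the same saddle has two tangencies with independent splitting functions.
\end{lemma}

\begin{proof}
All parameters in this proof lie in $\Sigma=\{v=0\}$. On $\Sigma$ we use the coordinates $s=L+\theta M$ and $\tau$, so that $\Gamma$ is given by $s=0$.

By \eqref{eq:fold} and \eqref{eq:pass}, for $\sigma$ near $\sqrt{y_*/Q}$,
\[
f^m\circ G\,(0,\,y_*+\mu^{-m/2}\sigma)=\bigl(\lambda^m(x_*+o(1)),\ Q\sigma^2+o(1)\bigr).
\]
By Lemma \ref{lem:ift} we may take the second coordinate as the variable. So the unstable manifold contains a graph
\[
x=\lambda^mU_m(y),\qquad U_m\to x_*,
\]
over a disc of fixed radius around $y_*$.

The same argument works backward. The local inverse of $G$ sends $(x_*+\lambda^{n/2}\sigma,0)$ to $(\lambda^n(Q'\sigma^2+o(1)),\,y_*+o(1))$, with $Q'\ne0$, and the inverse of $(X_n,Y_n)$ tends to the identity. So the stable manifold contains a graph
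\[
y=\mu^{-n}S_n(x),\qquad S_n\to y_*,
\]
over a disc of fixed radius around $x_*$.

We now make $G$ send the first graph to a curve tangent to the second. Take $n=\lfloor\theta m\rfloor$ and $s=z/m$, with $z$ bounded. The functions $\lambda e^{-L}$ and $\mu e^{-M}$ are constants of modulus one. Hence $\lambda^m\mu^n$ equals $e^ze^{(n-\theta m)M}$ times such a constant. Along a subsequence,
\[
\lambda^m\mu^n\to E(\tau)e^z
\]
with $E$ zero-free. Write $G=(G^x,G^y)$. Let $\phi_m(u,z,\tau)$ be the value of $\mu^nG^y-S_n(G^x)$ at the point $(\lambda^mU_m(y),y)$, where $y=y_*+\mu^{-n/2}u$. By \eqref{eq:fold},
\[
\phi_m\to Qu^2+BEx_*e^z-y_*,
\]
where the coefficients are evaluated at $\Gamma(\tau)$.

For the limit function, the system $\phi=\partial_u\phi=0$ has the solution
\[
u=0,\qquad z=\log\frac{y_*}{BEx_*},
\]
at which $\partial_u^2\phi=2Q\ne0$ and $\partial_z\phi=y_*\ne0$. Lemma \ref{lem:ift} gives solutions $(u_m(\tau),z_m(\tau))$ of the system for $\phi_m$, with the same two derivatives nonzero.

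The leaves $\Gamma'=\{s=z_m(\tau)/m\}\subset\Sigma$ converge to $\Gamma$. Along $\Gamma'$ the original tangency persists, and $G\circ f^n\circ G\circ f^m\circ G$ defines a second one. Its splitting function has nonzero derivative in the $s$-direction of $\Sigma$, because $\partial_z\phi_m\neq0$. It is therefore independent of $v$.
\end{proof}

Consider a sequence $R_n(\xi,w)$ of holomorphic families of maps with parameters $(c,\tau)$, where $c$ varies in $\C^2$ or in its diagonal. We say that it \emph{degenerates with rate} $J$, a holomorphic function of $\tau$, if on every bounded set of $(\xi,w)$ the maps $R_n$ are defined and injective for large $n$, and
\[
R_n(\xi,w)\to(0,P_c(w)),\qquad \frac1n\log|\det DR_n|\to\re J(\tau),
\]
locally uniformly.

\begin{lemma}\label{lem:renorm}
Let $\ell\in\{1,2\}$. Suppose that along a leaf $\Gamma$ a saddle satisfies $|\lambda||\mu|^3<1$ and has $\ell$ tangencies with independent splitting functions. Let $c$ range over a ball in $\C^\ell$, with the convention $c_2=c_1$ if $\ell=1$.

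Then there are biholomorphic changes of parameter $\omega_n(c,\tau)\to\Gamma(\tau)$, preserving $\tau$ and defined for $\tau$ near $\Delta$, and rescaled iterates $R_n$ of $F_{\omega_n(c,\tau)}$ which degenerate with rate
\[
J(\tau)=2(L+M)(\Gamma(\tau)).
\]
Fixed points of $R_n$ in a given bounded set have least period greater than $n$ under $F$, when $n$ is large.
\end{lemma}

\begin{proof}
Take indices modulo $\ell$, and let $G_i,x_i,y_i,v_i,Q_i$ be the data \eqref{eq:fold} of the tangencies. Set
\[
\epsilon=\mu^{-n},\qquad k_i=\exp\bigl(-\tfrac23\log Q_i-\tfrac13\log Q_{i+1}\bigr),
\]
so that $Q_ik_i^2=k_{i+1}$. All these are functions of $\omega$. Use $(v,\tau)$ as coordinates near $\Gamma$, and consider the following equations in the unknowns $v_i,z_i$:
\begin{equation}\label{eq:param}
v_i=\epsilon z_i,\qquad Y_n(x_i,z_i)=y_{i+1}+\epsilon k_{i+1}c_i .
\end{equation}
As $n\to\infty$ they converge to $v_i=0$, $z_i=y_{i+1}$, a system with invertible Jacobian. Lemma \ref{lem:ift} gives solutions $\omega_n(c,\tau)\to\Gamma(\tau)$. Since \eqref{eq:param} also expresses $z$, and then $c$, in terms of $\omega$, the map $\omega_n$ is biholomorphic onto its image.

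Define $\Psi_i(\xi,w)=(\epsilon^3\xi,\ y_i+\epsilon k_iw)$. For bounded $(\xi,w)$, formula \eqref{eq:fold} gives
\[
G_i\circ\Psi_i(\xi,w)=\Bigl(x_i+O(\epsilon),\ \ \epsilon\bigl(z_i+\epsilon k_{i+1}w^2+O(\epsilon^2)\bigr)\Bigr).
\]
Apply $f^n$, using \eqref{eq:pass}. The first coordinate becomes $O(\lambda^n)$, which is $o(\epsilon^3)$. Since $\partial_xY_n\to0$ and $\partial_yY_n\to1$, the second becomes
\[
Y_n(x_i,z_i)+\epsilon k_{i+1}w^2+o(\epsilon)=y_{i+1}+\epsilon k_{i+1}\bigl(w^2+c_i+o(1)\bigr).
\]
Hence $\Psi_{i+1}^{-1}\circ f^n\circ G_i\circ\Psi_i\to(0,w^2+c_i)$, and therefore
\[
R_n=\Psi_1^{-1}\circ f^n\circ G_2\circ f^n\circ G_1\circ\Psi_1\to(0,P_c(w)).
\]
Each factor is injective on the set where it is used. By \eqref{eq:pass}, $|\det DR_n|$ is comparable to $|\lambda\mu|^{2n}$, which gives the rate. The statement on periods follows from the last assertion of Lemma \ref{lem:chart}.
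\end{proof}

\begin{lemma}\label{lem:limit}
Let $c^0\in\{c^\sharp,c^\flat\}$. There is a ball $W$ around $c^0$, depending only on $c^0$, with the following property. Suppose that $R_n$ degenerates with rate $J$, for $c$ near $\overline W$ and $\tau$ near $\Delta$. Then, for large $n$, $R_n$ has a saddle fixed point, with a tangency on the zero set of a splitting function $v_n$. Its functions $L_n,M_n$ can be chosen so that, for $c\in W$ and $\tau$ near $\Delta$,
\[
v_n\to V(c),\qquad M_n\to\Lambda(c),\qquad L_n/n\to J(\tau).
\]
If $c^0=c^\sharp$, then $R_n$ also has an attracting fixed point which moves holomorphically with these parameters.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:smt} to $(0,P_{c^0}(w))$ at $(0,\beta_0)$. Choose $u_0$ and $N$ as in Lemma \ref{lem:model}(a), with $(0,u_0)$ in the bidisc, and then choose $W$ small. For large $n$, the map $R_n$ has a fixed point $p_n\to(0,\beta(c))$, with local manifolds
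\[
W^u_\loc=\{\xi=\gamma_n(w)\},\quad \gamma_n\to0,\qquad W^s_\loc=\{w=\eta_n(\xi)\},\quad\eta_n\to\beta(c).
\]
Its stable eigenvalue $\lambda_n$ is nonzero because $R_n$ is injective. With $h_n=w-\eta_n(\xi)$ we have, for $u$ near $u_0$,
\[
h_n\bigl(R_n^N(\gamma_n(u),u)\bigr)\to P_c^N(u)-\beta(c).
\]
By Lemmas \ref{lem:model}(a) and \ref{lem:ift}, the left side has a non-degenerate critical point, with critical value $v_n\to V$. The corresponding point $q_n\in W^u_\loc$ differs from $p_n$. By injectivity, $R_n^N(q_n)\ne p_n$ and $DR_n^N(q_n)$ is invertible. So there is a tangency wherever $v_n=0$.

The unstable eigenvalue $\mu_n$ tends to $e^{\Lambda}$, so we can take $M_n\to\Lambda$. From $\lambda_n\mu_n=\det DR_n(p_n)$ we get $\re L_n/n\to\re J$. Normalize $L_n$ so that $L_n/n$ and $J$ have the same imaginary part at one point. Then $L_n/n\to J$, by the Borel--Carath\'eodory inequality.

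The last statement follows from Lemma \ref{lem:model}(b) and from Lemma \ref{lem:ift} applied to $R_n-\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
We first fix $\delta$. Let $W$ be the ball of Lemma \ref{lem:limit} around $c^\sharp$, and let $\kappa_0=\Lambda(c^\sharp)>0$. By Lemma \ref{lem:model}(b) there is $\delta>0$ such that, for $|z-1|<\delta$, the system
\[
V(c)=0,\qquad\Lambda(c)=\kappa_0z
\]
has a holomorphic solution $c=C(z)\in W$ at which $dV$ and $d\Lambda$ are independent. This $\delta$ depends only on the model.

Let $\Gamma$ be good, and put $\kappa'=2(\theta-1)\kappa$. On $\Gamma$ we have $-2(L+M)/\kappa'=M/\kappa$. So the strict inequalities
\[
\bigl|-2(L+M)/\kappa'-1\bigr|<\delta,\qquad |\lambda||\mu|^3<1
\]
hold on $\Gamma$. They also hold on the leaf $\Gamma'$ of Lemma \ref{lem:second}, if it is taken close enough to $\Gamma$.

Apply Lemma \ref{lem:renorm} to $\Gamma'$, and then Lemma \ref{lem:limit} with $c^0=c^\sharp$. For $c\in W$ and $\tau$ near $\Delta$ we obtain a sink of least period greater than $n$, and a new saddle with data $v_n,L_n,M_n$. The function $z(\tau)=-J(\tau)/\kappa'$ satisfies $|z-1|<\delta$ on $\Delta$. With $\theta_n=n\kappa'/\kappa_0$,
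\[
\Bigl(v_n,\ \frac{L_n+\theta_nM_n}{\theta_n}\Bigr)\to\bigl(V(c),\ \Lambda(c)-\kappa_0z(\tau)\bigr).
\]
The limit vanishes on the graph $c=C(z(\tau))$, which is defined over all of $\Delta$, and its components are independent there. By Lemma \ref{lem:ift}, for large $n$ there is a nearby leaf $\Gamma''\subset W\times\Delta$ which satisfies $(G1)$ with the constant $\theta_n>3$. On $\Gamma''$ we have $M_n/\kappa_0\to z(\tau)$, so $(G2)$ holds with the constant $\kappa_0$. Thus $\Gamma''$ is good.

Fix such an $n>k$. For real $\theta'\ne\theta_n$ close to $\theta_n$, the equations $v_n=L_n+\theta'M_n=0$ define another good leaf in $W\times\Delta$. It is disjoint from $\Gamma''$ because $M_n$ is zero-free. The map $\omega_n$ carries both leaves to good leaves of the original family, and these are as close to $\Gamma'$ as we wish when $n$ is large.
\end{proof}

It remains to start the induction.

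\begin{proposition}\label{prop:start}
If $F$ is an unfolding, or a family as in Theorem B, then it has a good leaf over a polydisc $\Delta$ of positive radius centered at $0$.
\end{proposition}

\begin{proof}
It suffices to find a parameter $\omega_0$ in the plane $\tau=0$, with a saddle and a tangency, such that
\begin{itemize}
\item[$(*)$] the value $\theta$ of $-\log|\lambda|/\log|\mu|$ at $\omega_0$ exceeds $3$, and $dv$ and $dL+\theta\,dM$ are independent on that plane at $\omega_0$.
\end{itemize}
Indeed, normalize $L$ and $M$ to be real at $\omega_0$, and put $\kappa=M(\omega_0)$. The implicit function theorem gives $(G1)$ over a small $\Delta$, and $(G2)$ holds by continuity. From now on we work in the plane $\tau=0$.

Suppose that, in suitable local parameters $(c,t)$ near $(-2,t_0)$, rescaled iterates $R_n$ of $F$ degenerate with rate $J(t)$, where $c_1=c_2=c$ and
\begin{equation}\label{eq:rate}
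\re J(t_0)<0,\qquad J'(t_0)\ne0 .
\end{equation}
We claim that $(*)$ then holds at some parameter. Apply Lemma \ref{lem:limit} with $c^0=c^\flat$ and with $t$ in the role of $\tau$. By Lemmas \ref{lem:model}(c) and \ref{lem:ift}, $v_n$ vanishes on a curve $c=c_n(t)\to-2$, along which $\partial_cv_n\neq0$. On this curve $L_n/n\to J$ and $M_n\to\log16$. At $t=t_0$, the ratio $\theta_n=-\re L_n/\re M_n$ therefore satisfies
\[
\frac{\theta_n}n\to-\frac{\re J(t_0)}{\log16}>0,\qquad \frac1n\,\frac{d}{dt}(L_n+\theta_nM_n)\to J'(t_0)\ne0 .
\]
So $(*)$ holds for large $n$.

\emph{The H\'enon family.} Put $a=-c$ and $b=e^{-nt}$, with $t$ near $t_0=1$. In the coordinates $\xi=\sqrt b\,y$ and $w=-x$, the map is
\[
(\xi,w)\mapsto\bigl(-\sqrt b\,w,\ w^2+c+\sqrt b\,\xi\bigr).
\]
Its second iterate degenerates with rate $J(t)=-2t$, which satisfies \eqref{eq:rate}.

\emph{An unfolding.} Choose local coordinates $(v,t)$ centered at the origin, and regard $L$ and $M$ as functions of $t$ on the curve $v=0$. By hypothesis $M'(0)\ne0$, and $\theta>3$ at the origin. If $L'(0)+\theta M'(0)\ne0$, then $(*)$ holds at the origin. Otherwise $J=2(L+M)$ satisfies
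\[
\re J(0)<0,\qquad J'(0)=2(1-\theta)M'(0)\ne0 .
\]
Lemma \ref{lem:renorm}, with $\ell=1$ and with $t$ in the role of $\tau$, then provides a sequence $R_n$ satisfying \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
Let $F$ be as in Theorem B or Theorem C, and take a good leaf over $\Delta$ from Proposition \ref{prop:start}. By the \emph{tube} of radius $\rho>0$ around a leaf $\zeta=g(\tau)$ we mean the compact set
\[
\{(\zeta,\tau):\tau\in\Delta,\ |\zeta-g(\tau)|\le\rho\}.
\]
Applying Proposition \ref{prop:step} repeatedly, we attach to each finite binary word $e$ a good leaf and a tube $\mathcal T_e$ around it, of radius at most $2^{-|e|}$, such that
\begin{itemize}
\item[-] $\mathcal T_{e0}$ and $\mathcal T_{e1}$ are disjoint and contained in $\mathcal T_e$,
\item[-] on each of them a sink moves holomorphically, whose least period exceeds the periods of the sinks attached to $e$ and its prefixes.
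\end{itemize}
For $e\in\{0,1\}^\N$, the leaves attached to the prefixes of $e$ converge uniformly to a graph $\zeta=g_e(\tau)$. The function $g_e$ is continuous on $\Delta$ and holomorphic in its interior. Its graph lies in the tubes of all the prefixes, so infinitely many distinct sinks move holomorphically along it.

The map $(e,\tau)\mapsto(g_e(\tau),\tau)$ is continuous because the radii tend to zero. It is injective because tubes of the same generation are disjoint. As $\{0,1\}^\N\times\Delta$ is compact, it is an embedding. Now restrict $\tau$ to the interior of $\Delta$, and restrict $e$ to the sequences with infinitely many $1$'s, which form a copy of $\N^\N$. The result is a Newhouse lamination. This proves Theorems B and C.

For $d\ge2$ the H\'enon family is an affine plane in $\Poly$. Completing $(a,b)$ to affine coordinates $(a,b,\tau)$ on $\Poly$ gives a family as in Theorem B, and Theorem A follows.
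\end{proof}

\end{document}
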